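# A short proof of the classification of (p,q)-multi-norms on L^r

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Dales, Daws, Pham and Ramsden on the equivalence of (p,q)-multi-norms on L^r. Two explicit families of vectors, the unit vectors and the lines of a finite grid, replace the theory of summing operators on Hilbert space. A supplement treats the remaining boundary cases and completes the classification.

## 1. Results and background

Let E be a Banach space and let P=(p,q) with 1≤p≤q<∞. For a finite family x=(x_i)_{i∈I} in E, the (p,q)-multi-norm of Dales and Polyakov [DP] is

$$\|x\|_P=\sup\big\{\|(a_i(x_i))_i\|_q:\ A=(a_i)_{i\in I}:E\to\ell_p(I)\text{ is a contraction}\big\}.$$

Here a_i∈E′, and ‖A‖ is the weak p-summing norm of (a_i). The minimum multi-norm is max‖x_i‖, and the (1,1)-multi-norm is the maximum multi-norm [DP]. Write P₁∼P₂ if the two multi-norms are equivalent, with constants independent of I and x. Put c(P)=1/p−1/q.

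**Theorem A.** *Let E=L^r(Ω) be infinite dimensional, where 1<r<∞, and put ρ=min(r,2).*

1. *The P-multi-norm is equivalent to the minimum multi-norm if and only if c(P)≥1/ρ.*
2. *If P₁≠P₂, P₁∼P₂ and c(P₁)<1/ρ, then c(P₁)=c(P₂) and p₁,p₂≤ρ.*
3. *If c(P₁)=c(P₂), and either p₁,p₂<ρ or p₁,p₂≤2=ρ, then P₁∼P₂.*
4. *If r<2, then (r,r)≁(1,1).*

This contains the main classification of [DDPR], namely Theorems 3.11, 3.16 and 3.18, together with Theorem 3.8 on (p,p)-multi-norms. To compare the statements, note that the curves 𝒟_c of [DDPR] with c<1/ρ lie in {c(P)<1/ρ} and agree with {c(P)=c} in the strip p≤ρ. Part 2 is stronger than the result there, because it also separates the points on the horizontal segments left open in [DDPR, Remark 3.17].

**Previous proofs.** The proof in [DDPR] translates the problem into one about summing operators. It then uses:

- duality for Chevet–Saphar tensor norms;
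- theorems of Orlicz, Grothendieck and Maurey, and a counterexample of Schwartz and Kwapień;
- the identification of the (q,p)-summing operators on Hilbert space with Schatten and Schatten–Lorentz classes, due to Mitiagin, Kwapień, Bennett and Bennett–Goodman–Newman, which for p>2 rests on random matrix estimates [BGN].

A case analysis along the curves 𝒟_c finishes the argument.

Blasco, Dales and Pham [BDP] added equivalences along the curves c(P)=c, completing the case r≥2 (see [DDPR, Remarks 3.17 and 3.19]). As I recall, they also treat the horizontal segments and the case c>1/2 of Theorem B(1) below, but I have not been able to check their full text. I know of no other proof of the classification.

**What is new.** The contribution to Theorem A is its proof, which occupies Sections 2–4. It uses only the inequalities of Hölder, Minkowski and Khintchine and, for parts 3 and 4, stable random variables and the law of large numbers. The new step is the grid argument in Section 3, which removes the Schatten classes, the random matrices and the case analysis. Sections 2 and 4 adapt classical arguments, given here in full.

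Theorem A leaves undecided only the end points p=r<2 with 0<c<1/r. The supplement (Sections 5 and 6), which is not needed for Theorem A, settles these and the case r=1.

**Theorem B.** *Let E=L^r(Ω) be infinite dimensional.*

1. *Let 1<r<2, 0<c<1/r, 1/q=1/r−c and 1/u=1−c. Then (r,q)∼(1,u) if and only if c>1/2.*
2. *If r=1, distinct points P₁,P₂ are equivalent if and only if q₁=q₂>max(p₁,p₂).*

Part 2 is in [DDPR, Theorem 3.3]. I know of no earlier proof of the non-equivalence in part 1. It shows that the equivalence announced in [DDPR, Remark 3.17] must exclude the end point when c≤1/2.

**Conventions.** Scalars are complex, and s=r′ is the conjugate exponent. Constants in ≲ and ≍ depend only on the exponents. The ε_i are independent random signs, and the δ_j are unit vectors. We use Hölder's inequality in its sharp form: if 1/a=1/b+1/v, then sup{‖(t_iz_i)‖_a : ‖t‖_b≤1}=‖z‖_v.

## 2. Averaging over signs

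Khintchine's inequality, applied pointwise, gives for f_i∈L^r

$$\mathbb E\Big\|\sum\varepsilon_if_i\Big\|\lesssim\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|\le\Big(\sum\|f_i\|^\rho\Big)^{1/\rho}.\tag{1}$$

If A is a contraction into ℓ_p(I), the identity a_i(f_i)=𝔼[ε_i a_i(∑_j ε_j f_j)] gives

$$\|(a_i(f_i))_i\|_p\le\mathbb E\Big\|\sum\varepsilon_jf_j\Big\|.\tag{2}$$

The next lemma is Orlicz's argument.

**Lemma 1.** *Put m=max(p,ρ) and 1/v=1/p−1/m. Every contraction A:L^r→ℓ_p(I) satisfies ‖(a_i(x_i))‖_v ≲ max‖x_i‖.*

*Proof.* If p≥ρ, then v=∞ and the claim is clear. Otherwise (1) and (2), with f_i=t_ix_i, give

‖(t_i a_i(x_i))‖_p ≲ ‖t‖_ρ max‖x_i‖.

Take the supremum over ‖t‖_ρ≤1. ∎

If c(P)≥1/ρ, then q≥v, so max‖x_i‖ ≤ ‖x‖_P ≲ max‖x_i‖. This proves the "if" in A(1).

**Transfer.** All our multi-norms satisfy ‖(Tx_i)‖≤‖T‖‖(x_i)‖ for operators T. Hence an equivalence on E passes to F whenever there are maps U:F→E and V:E→F with VU=id. The constant is multiplied by at most ‖U‖‖V‖.

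Disjointly supported functions give such maps, of norm one, for F=ℓ_r^n. When r>1 we also get uniformly bounded maps for F=ℓ_2^n, by passing through L^r({±1}^n)≅ℓ_r^{2^n}. Indeed, as in [DDPR], take Ut=∑t_jε_j and Vf=(𝔼fε_j)_j. These maps are bounded by Khintchine's inequality in L^r and L^s.

So an equivalence on E holds on all the spaces ℓ_ρ^n, uniformly in n.

## 3. Unit vectors and grid lines: proof of A(1) and A(2)

By transfer, we may assume in this section that r=ρ≤2, and work in finite-dimensional ℓ_r-spaces. Attach to P the two numbers

$$m=\max(p,r),\qquad \alpha=\frac1q-\frac1p+\frac1m.$$

Then α>0 exactly when c(P)<1/r. We show that in this range unit vectors detect α and grid lines detect m. One upper bound serves for both.

**Lemma 2.** *Suppose α>0. Let Γ be a set coloured with k colours, with n points of each colour. Let each x_i∈ℓ_r(Γ) be the indicator of a set containing exactly one point of each colour. Then*

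$$\|x\|_P\lesssim k^{1/r}\,(k^{m/s}n)^{\alpha}.$$

*Proof.* Let A be a contraction into ℓ_p(I), and put z_i=a_i(x_i). Fix a colour class Γ₀, and let ω(i) be its point in the support of x_i. We have

$$a_i(\delta_{\omega(i)})=\mathbb E\Big[\varepsilon_{\omega(i)}\,a_i\Big(\sum_{\omega\in\Gamma_0}\varepsilon_\omega\delta_\omega\Big)\Big],$$

so the vector (a_i(δ_{ω(i)}))_i has ℓ_p-norm at most n^{1/r}. Its norm is also at most (∑_{ω∈Γ₀}‖Aδ_ω‖_p^p)^{1/p} ≤ n^{1/p}. Summing over the colours gives ‖z‖_p≤kn^{1/m}.

Lemma 1 gives ‖z‖_v≲k^{1/r}. With θ=mα∈(0,1] we have 1/q=θ/p+(1−θ)/v. Therefore

‖z‖_q ≤ ‖z‖_p^θ ‖z‖_v^{1−θ} ≲ k^{1/r}(k^{m/s}n)^α. ∎

Take k=1, and use the contraction n^{1/m−1/p}·id:ℓ_r^n→ℓ_p^n for the lower bound. This gives

$$\|(\delta_1,\dots,\delta_n)\|_P\asymp n^\alpha\qquad(\alpha>0).\tag{3}$$

Since n^α is unbounded, A(1) is proved.

Write [k]={1,…,k}, with k≥2. A *line* in the grid [k]^d is a set obtained by fixing all coordinates but one. There are dk^{d−1} lines.

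**Lemma 3.** *If p>r and d≥k^{p/s}, then every function f on [k]^d satisfies*

$$\sum_{\text{lines }L}\Big|\sum_{\omega\in L}f(\omega)\Big|^p\lesssim d\,\|f\|_r^p.$$

*Proof.* First let g∈ℓ_r^k have norm one. Write max|g(j)|^r=1−t, and put b=1−r/p∈(0,1). Then

‖g‖_p^p ≤ (1−t)^{(p−r)/r} ≤ (1−t)^b ≤ 1−bt.

Separate off a largest coordinate and apply Hölder's inequality to the others. This gives

|∑g(j)|^p ≤ (1+k^{1/s}t^{1/r})^p ≤ 2^p(1+dt).

Put γ=2^{−p}b and define T:ℓ_r^k→ℓ_p^{k+1} by Tg=(g, (γ/d)^{1/p}∑g(j)). In the resulting bound for ‖Tg‖_p^p the terms in t cancel, so ‖T‖^p≤1+1/d.

Now tensorise, as in the proofs of hypercontractivity by Bonami and Beckner [Be]. Operators from ℓ_r to ℓ_p satisfy ‖S⊗T‖≤‖S‖‖T‖. Indeed, put h=(S⊗id)f. Since p≥r, Minkowski's inequality gives

$$\|(S\otimes T)f\|_p\le\|T\|\,\big\|(\|h(i,\cdot)\|_r)_i\big\|_p\le\|T\|\,\big\|(\|h(\cdot,j)\|_p)_j\big\|_r\le\|T\|\|S\|\|f\|_r.$$

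Hence ‖T^{⊗d}‖^p≤(1+1/d)^d<3. The coordinates of T^{⊗d}f with exactly one index equal to k+1 are the line sums of f, multiplied by (γ/d)^{1/p}. The lemma follows, with constant 3/γ. ∎

**Proof of A(2).** By A(1) and (3), the points P₁ and P₂ have the same α>0. Suppose that m₁<m₂. Then m₂=p₂>r and α=1/q₂.

Put d=⌈k^{m₂/s}⌉ and n=k^{d−1}. Let x=(1_L) be the family of indicators of the dn lines of [k]^d. Colour each point by the sum of its coordinates modulo k. Each line has one point of each colour, so Lemma 2 gives

$$\|x\|_{P_1}\lesssim k^{1/r}(k^{m_1/s}n)^\alpha.$$

Testing x against the line sums and using Lemma 3 gives

$$\|x\|_{P_2}\gtrsim d^{-1/p_2}\,k\,(dn)^{1/q_2}\asymp k^{1/r}(k^{m_2/s}n)^\alpha.$$

As k→∞, this contradicts P₁∼P₂. By symmetry, m₁=m₂=m.

If m>r, both points equal (m,1/α), which is excluded. So m=r, which means that p₁,p₂≤r and c(P₁)=c(P₂)=1/r−α. ∎

## 4. Stable variables: proof of A(3) and A(4)

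For 1<p≤2, a *p-stable variable* ξ has characteristic function exp(−|t|^p). For a>0, the moment 𝔼|ξ|^a is finite exactly when a<p or p=2. Independent copies satisfy

$$\mathbb E\Big|\sum t_j\xi_j\Big|\asymp\|t\|_p.\tag{4}$$

For real t this holds because the sum is distributed as ‖t‖_pξ. For complex t, take real and imaginary parts.

**Proof of A(3).** Suppose that 1<p<ρ or 1<p≤2=ρ, and put 1/u=1/p′+1/q. It suffices to prove (p,q)∼(1,u).

If (b_i) is a contraction into ℓ_p and ‖t‖_{p′}≤1, then (t_ib_i) is a contraction into ℓ_1. Taking the supremum over t gives ‖x‖_{(p,q)}≤‖x‖_{(1,u)}.

For the converse, by Hölder's inequality it suffices to write each contraction A:E→ℓ_1(I) as a_i=t_ib_i, where ‖t‖_{p′}≲1 and ‖B:E→ℓ_p(I)‖≲1. This is Maurey's factorisation [Ma], which we now prove. We may discard any a_i that vanish.

Let the ξ_j be p-stable and the η_j be ρ-stable, all independent. Take finitely many f_j∈E and put τ_j=‖f_j‖. By (4), the symmetry of the ξ_j, and (1),

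$$\begin{aligned}\sum_i\Big(\sum_j|a_i(f_j)|^p\Big)^{1/p}&\asymp\mathbb E\Big\|A\sum\xi_jf_j\Big\|_1\lesssim\mathbb E\|(\xi_j\tau_j)\|_\rho\\&\asymp\mathbb E\Big|\sum\xi_j\eta_j\tau_j\Big|\asymp\mathbb E\|(\eta_j\tau_j)\|_p\lesssim\|\tau\|_p.\end{aligned}$$

The last step uses 𝔼|η_j|^p<∞.

Let K⊂ℝ^I be the closed convex hull of the vectors (|a_i(f)|^p)_i with ‖f‖≤1. The estimate says that Φ(w)=∑w_i^{1/p} satisfies Φ≲1 on K.

Let w maximise Φ on this compact set. Every w_i is positive, because K contains a strictly positive vector and t^{1/p} has infinite slope at 0. Differentiating Φ at w towards (|a_i(f)|^p)_i gives

$$\sum_i w_i^{-1/p'}|a_i(f)|^p\le\Phi(w)\qquad(\|f\|\le1).$$

Take t_i=w_i^{1/(pp′)} and b_i=a_i/t_i. Then ∑t_i^{p′}=Φ(w) and ‖B‖^p≤Φ(w), as required. ∎

**Proof of A(4).** The use of stable laws here goes back to Schwartz and Kwapień. If ‖x_i‖_s≤1 and B:ℓ_r^n→ℓ_r(I) is a contraction, then

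$$\sum_i|b_i(x_i)|^r\le\sum_i\sum_{j=1}^n|b_i(\delta_j)|^r\le n.\tag{5}$$

Choose a finite family (x_i) with ‖x_i‖_s≤1 such that max_i|⟨x_i,y⟩|≥‖y‖_r/2 for all y. Regarded as a family in ℓ_r^n, it satisfies ‖x‖_{(r,r)}≤n^{1/r} by (5).

Let η=(η₁,…,η_n) have independent r-stable coordinates. Partition the probability space into events U_i on which |⟨x_i,η⟩|≥‖η‖_r/2. Choose a unimodular function ψ with ψ⟨x_i,η⟩≥0 on each U_i, and put a_i(f)=𝔼[1_{U_i}ψ⟨f,η⟩]. By (4), ‖A:ℓ_r^n→ℓ_1(I)‖≲1. Hence

‖x‖_{(1,1)} ≳ ∑a_i(x_i) ≥ ½ 𝔼‖η‖_r.

Since r<2, we have 𝔼|η₁|^r=∞. The strong law of large numbers and Fatou's lemma give n^{−1/r}𝔼‖η‖_r→∞. By transfer, (r,r)≁(1,1). ∎

This completes the proof of Theorem A.

## 5. Supplement: the cases c>1/2 and r=1

**Lemma 4.** *Let 1≤r<q, 1/w=1/r−1/q and w<τ<∞. For x_i∈L^r and scalars β_i,*

$$\Big\|\Big(\sum|\beta_ix_i|^\tau\Big)^{1/\tau}\Big\|_r\lesssim\|\beta\|_w\|x\|_{(r,q)}.$$

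*Proof.* Partition Ω into sets Ω_i on which |β_ix_i| is the largest term. Norming functionals of the 1_{Ω_i}x_i, supported on the Ω_i, form a contraction into ℓ_r(I). Hölder's inequality therefore gives

‖max_i|β_ix_i|‖_r ≤ ‖β‖_w ‖x‖_{(r,q)}.

Apply this to (β_iY_i), where the Y_i are independent and positive with ℙ(Y_i≤t)=exp(−t^{−τ}). For scalars z_i, the variable max|z_i|Y_i is distributed as ‖z‖_τY₁. Also 𝔼Y₁^w<∞. Taking expectations proves the lemma. ∎

**Proof of B(1) for c>1/2.** Here w=1/c=u′<2, so we may take τ=2. For a contraction A into ℓ_1, inequalities (2) and (1) and Lemma 4 give

∑|β_ia_i(x_i)| ≲ ‖β‖_{u′}‖x‖_{(r,q)}.

Thus ‖x‖_{(1,u)}≲‖x‖_{(r,q)}. The reverse inequality follows as at the start of the proof of A(3). ∎

**Proof of B(2).** In ℓ_1 we have ‖(δ₁,…,δ_n)‖_{(p,q)}=n^{1/q}, so equivalent points have the same q.

Let 1<p<q. Clearly ‖x‖_{(1,q)}≤‖x‖_{(p,q)}. On the σ-finite support of x, a contraction into ℓ_p is given by functions a_i with ∑|a_i|^p≤1 almost everywhere. Hölder's inequality and Lemma 4, with τ=p′, give

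∑|β_ia_i(x_i)| ≲ ‖β‖_{q′}‖x‖_{(1,q)}.

Hence (p,q)∼(1,q).

To separate (q,q) from (1,q) when q>1, we use a form of the example of Montgomery-Smith quoted in [DDPR]. Let x₁,…,x_n∈ℓ_1^n be the cyclic shifts of (j^{−1/q′})_{j≤n}. An extreme contraction of ℓ_1^n has rows with disjoint supports X_i and entries of modulus at most one. For such a contraction |a_i(x_i)|≤q|X_i|^{1/q}. By convexity, ‖x‖_{(1,q)}≤qn^{1/q}.

Now put H=∑_{j≤n}1/j. The cyclic shifts of ((jH)^{−1/q})_j are the rows of a contraction into ℓ_q^n. They give ‖x‖_{(q,q)}≥n^{1/q}H^{1/q′}, and H→∞. ∎

## 6. Supplement: the end point for c≤1/2

Let 1<r<2 and 0<c≤1/2, with q and u as in B(1). Then s>2. Put 1/h=1/r−1/2=1/2−1/s.

### A matrix with many scales

We stack random sign matrices of the shape used in [BGN], at J different scales. For 1≤j≤J put k_j=⌈J2^{js}⌉, and let n be a common multiple of the k_j.

For each j, split [n] into blocks of size k_j. For each block take 4^j vectors σ_i with entries ±1 on the block and 0 elsewhere. Let I_j index the vectors at scale j, so that |I_j|=n4^j/k_j. Let I be the disjoint union of the I_j.

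**Lemma 5.** *The signs can be chosen so that the rows a_i=n^{−1/s}J^{−1/2}2^{−j}σ_i (i∈I_j) satisfy ‖A:ℓ_r^n→ℓ_1(I)‖≲1.*

*Proof.* Choose all the signs independently at random. For y∈{±1}^I put

$$F_j^y=\sum_{l\ge j}2^{-l}\sum_{i\in I_l}y_i\sigma_i,\qquad Z_j^y=\#\{\omega\in[n]:|F_j^y(\omega)|>2^j\}.$$

By duality, it suffices to prove 𝔼max_y‖F₁^y‖_s^s≲nJ^{s/2}.

Scale l contributes at most 2^l to each coordinate, so |F₁^y|<2^{J+1} and |F₁^y−F_j^y|<2^j. Thus |F₁^y(ω)|≥2^{j+1} implies |F_j^y(ω)|>2^j. Consequently

$$\|F_1^y\|_s^s\lesssim n+\sum_{j=1}^J2^{js}Z_j^y.$$

Put λ_j=4^j/(4J). For fixed y, the coordinates of F_j^y are independent Rademacher sums of variance at most J. By Hoeffding's inequality, each exceeds 2^j in modulus with probability at most 2e^{−2λ_j}. Hence

𝔼exp(λ_jZ_j^y) ≤ exp(2ne^{−λ_j}).

Moreover, Z_j^y depends on only ∑_{l≥j}|I_l| ≲ nλ_j2^{−js} coordinates of y. Bound the maximum of the exponentials by their sum over these coordinates, and apply Jensen's inequality. This gives

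𝔼max_y Z_j^y ≲ n(2^{−js}+λ_j^{−1}e^{−λ_j}).

Since 2^{js}=(4Jλ_j)^{s/2}, we obtain

$$\mathbb E\max_y\|F_1^y\|_s^s\lesssim nJ+nJ^{s/2}\sum_j\lambda_j^{s/2-1}e^{-\lambda_j}\lesssim nJ^{s/2}.$$

The last sum is bounded because s>2 and λ_{j+1}=4λ_j. ∎

Fix such signs. For i∈I_j define

$$x_i=n^{-1/q}k_j^{-c-(1-2c)/s}\sigma_i,\qquad\mu_i=\frac1{J|I_j|},\qquad R_j=J^{1/2}2^jk_j^{-1/s}\asymp J^{1/h}.$$

Then μ is a probability on I, and substitution gives

$$a_i(x_i)=R_j^{1-2c}\mu_i^{1/u}.\tag{6}$$

We bound ‖x‖_{(r,q)} by an interpolation of Carl, Maurey and Puhl (see [DJ, Lemma 2.1]). Every contraction B:ℓ_r^n→ℓ_r(I) satisfies

$$\|(k_j^{-1/s}b_i(\sigma_i))_{i\in I}\|_r\le n^{1/r},\qquad\|(k_j^{-1/2}b_i(\sigma_i))_{i\in I}\|_h\le n^{1/h},\tag{7}$$

where j denotes the scale of i. The first bound is (5). The second follows from (2), because 𝔼‖∑ε_it_ik_j^{−1/2}σ_i‖_r≤n^{1/h}‖t‖₂. Since 1/q=(1−2c)/r+2c/h, Hölder's inequality gives

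$$\|x\|_{(r,q)}\le1.\tag{8}$$

**Proof of B(1) for c<1/2.** Lemma 5 and (6) give ‖x‖_{(1,u)}≳J^{(1−2c)/h}, which tends to infinity with J. Compare this with (8). ∎

### The case c=1/2

Now u=2 and q=h, and (6) reads a_i(x_i)=μ_i^{1/2}. For a contraction B:ℓ_r^n→ℓ_r(I), put φ(i)=μ_i^{−1/q}|b_i(x_i)|. Substitution gives

μ_i^{1/r}φ(i) = n^{−1/r}R_j^{−1}k_j^{−1/s}|b_i(σ_i)|.

So (7) and (8) yield, uniformly in B,

$$\int\varphi^q\,d\mu\le1,\qquad\varphi\le(\min_i\mu_i)^{-1/q},\qquad\int\varphi\,d\mu\le\|\varphi\|_{L^r(\mu)}\lesssim J^{-1/h}.\tag{9}$$

We amplify this by a product construction, in the spirit of Talagrand [Ta]. Take G of these examples (I^g,μ^g,x^g,a^g), with parameters J₁,…,J_G to be chosen. Give 𝓘=∏I^g the product probability μ.

For each direction g and each line L of 𝓘 in that direction, take a separate copy E_L of the space of the g-th example. The ℓ_r-sum of all the E_L is again a finite-dimensional ℓ_r-space. For i∈𝓘, let L(g,i) be the line through i in direction g. Put

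$$X_i=\bigoplus_{g=1}^G\mu(L(g,i))^{1/q}\,x^g_{i_g},\qquad A_i=\bigoplus_{g=1}^G\mu(L(g,i))^{1/s}\,a^g_{i_g},$$

where the g-th summands lie in E_{L(g,i)} and its dual, respectively.

*Lower bound.* Since ∑_Lμ(L)=G, Lemma 5 gives, for f=(f_L),

∑_i|A_i(f)| ≲ ∑_Lμ(L)^{1/s}‖f_L‖ ≤ G^{1/s}‖f‖.

Also A_i(X_i)=Gμ_i^{1/2}, because 1/q+1/s=1/2. Hence ‖X‖_{(1,2)}≳G^{1/r}.

*Upper bound.* Let (B_i) be a contraction into ℓ_r(𝓘). For each line L, its rows indexed by L, restricted to E_L, form a contraction. Therefore

|B_i(X_i)| ≤ μ_i^{1/q} ∑_g φ_g(i),

where the restriction of φ_g to each line in direction g satisfies (9) for the g-th example. By Fubini's theorem, the same three bounds hold for φ_g on (𝓘,μ).

Put S_g=φ₁+…+φ_g and S₀=0. Considering separately the cases φ_g≥S_{g−1} and φ_g<S_{g−1}, we get

$$S_g^q\le S_{g-1}^q+(2\varphi_g)^q+q(2S_{g-1})^{q-1}\varphi_g.$$

By (9), S_{g−1} has a uniform bound depending only on the earlier examples. We may therefore choose J_g, independently of (B_i), so large that the last term has integral at most 1. Then ∫S_G^q dμ≤(2^q+1)G, and so ‖X‖_{(r,q)}≲G^{1/q}.

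Since q>r, letting G→∞ shows that (r,q)≁(1,2). This completes the proof of Theorem B. ∎
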